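\documentclass[11pt,a4paper]{article}
\usepackage{a4}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\eps}{\varepsilon}

\title{Colouring squares of claw-free graphs\\ of every clique number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How large can $\eps$ be if every claw-free graph $G$ is to satisfy
$\chi(G^2)\le(2-\eps)\omega(G)^2$? De Joannis de Verclos, Kang and Pastor
proved that some positive $\eps$ works, and their conjecture would give the
optimal value $3/4$. We show that $\eps=2/5$ works, and that
$\chi(G^2)\le\lceil1.58\,\omega(G)^2\rceil$, with no lower bound on
$\omega(G)$. We deduce this by showing that every multigraph of maximum degree
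$\Delta$ has strong chromatic index at most $\lceil1.58\,\Delta^2\rceil$.
\end{abstract}

\section{Introduction}\label{sec:intro}

A graph $G$ is \emph{claw-free} if none of its induced subgraphs is $K_{1,3}$.
Its \emph{square} $G^2$ has the same vertices, two of them being adjacent when
their distance in $G$ is one or two. We bound the chromatic number $\chi(G^2)$
in terms of the clique number $\omega(G)$ as follows.

\begin{theorem}\label{thm:main}
Every claw-free graph $G$ satisfies
\[
\chi(G^2)\le\left\lceil1.58\,\omega(G)^2\right\rceil
\qquad\text{and}\qquad
\chi(G^2)\le\tfrac85\,\omega(G)^2 .
\]
\end{theorem}

\noindent
This improves the main theorem of de Joannis de Verclos, Kang and
Pastor~\cite{JKP}, which gives $(2-\eps)\omega(G)^2$ for an unspecified
$\eps>0$. Their argument, like that of Molloy and Reed~\cite{MoRe} for line
graphs of simple graphs, gains a constant factor over the greedy bound only
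beyond a large threshold. The resulting $\eps$ is at most of the order of the
reciprocal of that threshold. They also proposed the following, which would be
sharp for line graphs of blown-up five-cycles.

\begin{conjecture}[\cite{JKP}]\label{conj:main}
Every claw-free graph $G$ satisfies
$\chi(G^2)\le\omega(G)^2+\lfloor\omega(G)/2\rfloor^2$.
\end{conjecture}

When $G$ is the line graph $L(F)$ of a multigraph $F$, the number $\chi(G^2)$
is the \emph{strong chromatic index} $\chi_s'(F)$. For simple $F$,
Conjecture~\ref{conj:main} is the conjecture of Erd\H{o}s and
Ne\v{s}et\v{r}il. For simple $F$ of sufficiently large maximum degree $\Delta$,
the coefficient of $\Delta^2$ was lowered in a series of papers
including~\cite{BrJo,BPP,HJK,DHJKV,WaStar}. Cheng and Wang~\cite{ChWa} have now
proved the Erd\H{o}s--Ne\v{s}et\v{r}il conjecture for $\Delta\ge1275$.

These results do not directly supply a good value of $\eps$ for claw-free
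graphs, for two reasons. First, one has to allow parallel edges. Second, one has
to cover small and moderate degrees, and there, as far as we know, substantial
improvements on the greedy bound $2\Delta^2-2\Delta+1$ have been confined to a
few small values of $\Delta$. For instance, Wang~\cite{WaSix} obtained $57$
colours for simple graphs with $\Delta=6$. For claw-free graphs, Cames van
Batenburg and Kang~\cite{CaKa} reduced the cases $\omega(G)\in\{3,4\}$ to line
graphs of simple graphs. We deal with both difficulties at once.

\begin{theorem}\label{thm:multi}
Every loopless multigraph $F$ of maximum degree at most $\Delta$ satisfies
$\chi_s'(F)\le\lceil1.58\,\Delta^2\rceil$.
\end{theorem}

\noindent
To our knowledge this is new even for simple graphs when $7\le\Delta\le1274$.
Theorem~\ref{thm:main} follows from it by the structural reduction
of~\cite{JKP}. Theorem~\ref{thm:multi} in turn combines two results. The first
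colours an arbitrary graph, provided its cliques are light in a suitable
weighting.

\begin{theorem}\label{thm:colour}
Let $H$ be a graph, $t$ a positive integer and $g\colon V(H)\to(0,\infty)$.
Suppose that $\sum_{v\in K}1/g(v)\le1$ for every clique $K$ of $H$, and that
\[
2\deg_H(v)+g(v)+\sqrt{g(v)/2}\le6t\qquad\text{for every }v\in V(H).
\]
Then $\chi(H)\le2t$.
\end{theorem}

\noindent
The second provides such a weighting for $L(F)^2$.

\begin{theorem}\label{thm:clique}
Let $F$ be a $\Delta$-regular loopless multigraph, $\Delta\ge1$, and put
$\Gamma=\frac{303}{64}\Delta^2-\frac45\Delta-2$. Then every clique $K$ of
$L(F)^2$ satisfies
\[
\sum_{e\in K}\frac1{\Gamma-2\deg_{L(F)^2}(e)}\le1 .
\]
\end{theorem}

\noindent
The denominators are positive because $\deg_{L(F)^2}(e)\le2\Delta^2-2\Delta$.

Several of the ideas have predecessors. Theorem~\ref{thm:colour} belongs to the
tradition of extremal vertex partitions of Lov\'asz, Catlin and Kostochka,
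cf.~\cite{Lov,Rab}. For triangle-free $H$ and $g=2$ it returns Kostochka's bound
$2\lceil(\Delta(H)+2)/3\rceil$. The device of recording one partition for each
vertex reached, and following each component as its members change, is taken
from~\cite{Pal}, where it yields a local bound of Reed type in terms of degrees
and clique numbers. We claim no novelty for such unweighted bounds; for our
purpose the weights are essential. Reciprocal weights on cliques of $L(F)^2$
appear in~\cite{ChWa}, where a sharper estimate for simple graphs is obtained
with computer assistance. The random order in the proof of
Theorem~\ref{thm:clique} adapts those of Luo, Yu and Zhou~\cite{LYZ} and
Wang~\cite{WaStar}. That proof also uses the strong clique theorem of Lu, Qiao,
Ying and Song~\cite{LQYS}, stated below.

We do not prove Conjecture~\ref{conj:main}, even for large $\omega(G)$. Since
Theorem~\ref{thm:colour} always spends more than $2\Delta(H)/3$ colours, no
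improvement of Theorem~\ref{thm:clique} alone could bring the coefficient below
$4/3$.

\subsection{Plan of the paper}

After fixing notation, we recall the reduction to multigraphs in
Section~\ref{sec:reduce}. Sections~\ref{sec:colour} and~\ref{sec:clique} contain
the proofs of Theorems~\ref{thm:colour} and~\ref{thm:clique}, respectively.
Theorems~\ref{thm:multi} and~\ref{thm:main} are deduced in
Section~\ref{sec:main}.

\subsection{Notation and preliminaries}

Graphs are finite and simple. Multigraphs are finite and loopless; a loop may be
replaced by a pendant edge without changing the line graph. In a multigraph,
degrees count edges with multiplicity, whereas $N(v)$ is the \emph{set} of
neighbours of $v$. We write $\alpha(X)$ for the size of a largest stable subset
of a vertex set $X$, and we identify induced subgraphs with their vertex sets.
For a real function $\xi$ and a set $X$, we put $\xi(X)=\sum_{v\in X}\xi(v)$.

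We use the following result, which is Theorem~1.3 of~\cite{LQYS} and is proved
there by a flag algebra method.

\begin{theorem}[Lu, Qiao, Ying and Song~\cite{LQYS}]\label{thm:LQYS}
Every loopless multigraph $F$ of maximum degree $\Delta$ satisfies
$\omega(L(F)^2)\le\Delta^2+\lfloor\Delta/2\rfloor^2\le\frac54\Delta^2$.
\end{theorem}

\section{Claw-free graphs to line graphs of multigraphs}\label{sec:reduce}

Everything in this section is due to de Joannis de Verclos, Kang and Pastor.
The next statement merges their two structural theorems, Theorems~3 and~4 in the
arXiv version of~\cite{JKP}.

\begin{theorem}[\cite{JKP}]\label{thm:structure}
Let $G$ be a claw-free graph that is not the line graph of a multigraph. Then
there are a vertex $v$ and a set $S\subseteq N_G(v)$ such that
$N_G(v)\setminus S$ is a clique of $(G\setminus v)^2$ and every vertex of
$S\cup\{v\}$ has degree at most $\omega(G)^2+\omega(G)$ in $G^2$.
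\end{theorem}

\begin{proposition}\label{prop:reduce}
Let $\omega$ and $k$ be positive integers with $k>\omega^2+\omega$. If
$\chi_s'(F)\le k$ for every multigraph $F$ with $\Delta(F)\le\omega$, then
$\chi(G^2)\le k$ for every claw-free graph $G$ with $\omega(G)\le\omega$.
\end{proposition}

\begin{proof}
We use induction on $|V(G)|$. If $G=L(F)$, then $\Delta(F)\le\omega$ and the
hypothesis applies. Otherwise take $v$ and $S$ from Theorem~\ref{thm:structure},
colour $(G\setminus v)^2$ with $k$ colours, and erase the colours on $S$. An
edge of $G^2\setminus v$ that is missing from $(G\setminus v)^2$ has both ends
in $N_G(v)$, and hence has an end in $S$. So we have a proper partial colouring
of $G^2$. It extends greedily to $S\cup\{v\}$.
\end{proof}

\section{Colourings to weighted cliques}\label{sec:colour}

This section is devoted to Theorem~\ref{thm:colour}. We split $H$ into $t$
bipartite graphs. If the best attempt leaves an odd cycle, we move that defect
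around, and show that the vertices it visits contain a clique that is too heavy.

\begin{proof}[Proof of Theorem~\ref{thm:colour}]
Note that every vertex has degree less than $3t$. By a \emph{partition} of a set
of vertices we mean an ordered partition $\pi=(V_1,\dots,V_t)$, with empty parts
allowed. Its \emph{components} are those of the graphs $H[V_i]$. Let
$\alpha(\pi)=\sum_i\alpha(V_i)$, let $e(\pi)$ be the number of edges inside
parts, and let $o(\pi)$ be the number of non-bipartite components.

Call a partition of $V(H)$ \emph{good} if it maximises $\alpha$ and, subject to
that, minimises $e$. Call it \emph{optimal} if it also minimises $o$ among good
partitions. Let $\alpha^*,e^*,o^*$ be the values at an optimal partition. If
$o^*=0$ we are done, so suppose that $o^*>0$.

\begin{claim}\label{claim:cycle}
Every non-bipartite component of a good partition is an odd cycle.
\end{claim}

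\begin{proof}
Let $Z$ be a component, and let $B$ be the set of vertices lying in every
maximum stable set of $Z$. Moving a vertex of $Z\setminus B$ to another part
does not decrease $\alpha$, and some part contains at most two of its
neighbours. By the minimality of $e$, each vertex of $Z\setminus B$ therefore
has degree at most two in $Z$. If $B=\emptyset$, then $Z$ is a path or a cycle.

Otherwise, let $x\in Z$ have a neighbour $u\in B$. As $B$ is stable,
$x\notin B$. For each maximum stable set $I$ of $Z$, the set
$(I\setminus\{u\})\cup\{x\}$ has the same size and avoids $u$, so it is not
stable. Thus $x$ has a second neighbour in $I$. Since $x$ has degree at most
two, this neighbour does not depend on $I$, and so it lies in $B$. We have shown
that a vertex with a neighbour in $B$ has all of its neighbours in $Z$ inside
$B$. As $Z$ is connected, it is bipartite with $B$ as one side.
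\end{proof}

A \emph{state for} a vertex $w$ is a partition $\sigma$ of $V(H)\setminus\{w\}$
obtained by deleting $w$ from an optimal partition in which the component of $w$
is an odd cycle. Then
\[
\alpha(\sigma)=\alpha^*,\qquad e(\sigma)=e^*-2,\qquad o(\sigma)=o^*-1 .
\]
We say that $w$ \emph{closes} a component $P$ of $\sigma$ if $P$ is a path on an
even number of vertices and its two ends are the only neighbours of $w$ in the
part containing $P$. Adding $w$ to that part then gives an optimal partition.

\begin{claim}\label{claim:closes}
In any state for $w$, the vertex $w$ closes at least $3t-\deg_H(w)$ components.
\end{claim}

\begin{proof}
Adding $w$ to any part gives a partition with $\alpha=\alpha^*$. By the
minimality of $e^*$, every part contains at least two neighbours of $w$. Hence
at least $3t-\deg_H(w)$ parts contain exactly two. Adding $w$ to such a part
gives a good partition. By the minimality of $o^*$, the new component of $w$ is
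not bipartite, so it is an odd cycle by Claim~\ref{claim:cycle}.
\end{proof}

Fix a vertex $w_0$ with a state $\sigma_{w_0}$. We call the components of
$\sigma_{w_0}$ \emph{labels}. We run a search in which labels are
\emph{discovered} and vertices are \emph{reached}, and each reached vertex $w$
is given one state $\sigma_w$. Initially only $w_0$ is reached and no label is
discovered.

Each reached vertex $w$ is processed once, as follows. For every undiscovered
label $L$ that is a component of $\sigma_w$ closed by $w$, we declare $L$
discovered, put $p(L)=w$, and let $Z_L$ be the induced odd cycle $L\cup\{w\}$.
Every $u\in L$ becomes reached. Its state $\sigma_u$ is obtained from $\sigma_w$
by adding $w$ to the part containing $L$ and deleting $u$. This replaces the
component $L$ by $Z_L\setminus\{u\}$ and changes no other component.

Let $U$ be the final set of reached vertices and $\mathcal L$ the final set of
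discovered labels. The members of $\mathcal L$ partition $U\setminus\{w_0\}$.
Making $p(L)$ the parent of each vertex of $L$ turns $U$ into a tree rooted at
$w_0$. We count each vertex among its own descendants. By induction along the
search, $\sigma_w$ has exactly one component $L_w$ for each label $L$, lying in
the part with the same index as $L$, namely
\[
L_w=\begin{cases}
Z_L\setminus\{u\}&\text{if $w$ is a descendant of some $u\in L$,}\\
L&\text{otherwise.}
\end{cases}
\]
In particular, a label still undiscovered when $w$ is processed is a component
of $\sigma_w$. So $L\in\mathcal L$ whenever $w\in U$ closes $L_w$.

For $L\in\mathcal L$ and $u\in Z_L$, let $A(L,u)$ be the set of all $w\in U$
such that $L_w=Z_L\setminus\{u\}$ and $w$ closes $L_w$ in $\sigma_w$. Let $A(L)$
be the union of these disjoint sets over $u\in Z_L$.

\begin{claim}\label{claim:clique}
If $uu'$ is an edge of $Z_L$, then $A(L,u)\cup A(L,u')$ is a clique.
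\end{claim}

\begin{proof}
Suppose that it contains distinct non-adjacent vertices $w$ and $w'$. For each
label $M\ne L$, the set $M_w\cap M_{w'}$ is either $M$, or the odd cycle $Z_M$
with one or two vertices deleted. Deleting one or two vertices from a cycle of
length $2r+1$ leaves a stable set of size $r$. So we may choose a stable set
$I_M\subseteq M_w\cap M_{w'}$ of size $\alpha(M)$.

Now let $|L|=2r$, and delete from $Z_L$ the vertices $u$, $u'$ and their
neighbours on the cycle. What remains is empty if $r=1$, and is a path on $2r-3$
vertices otherwise. It therefore contains a stable set $I_L$ of size $r-1$. We
have $I_L\subseteq L_w\cap L_{w'}$, and neither $w$ nor $w'$ has a neighbour in
$I_L$.

For each $i$, let $J_i$ be the union of the sets $I_M$ over all labels $M$ in
the $i$th part, including $L$ if it lies there. Then $J_i$ is stable and is
contained in the $i$th part of both $\sigma_w$ and $\sigma_{w'}$. So the sets
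$J_i$ are disjoint and contain neither $w$ nor $w'$. Their total size is
$\alpha^*-1$. If $L$ lies in the $i$th part, then $J_i\cup\{w,w'\}$ is stable,
because $w$ closes $L_w$ and $w'$ closes $L_{w'}$. We obtain $t$ disjoint stable
sets of total size $\alpha^*+1$, contrary to the maximality of $\alpha^*$.
\end{proof}

It remains to count. Put $\xi(v)=2/g(v)$. The hypotheses say that $\xi(K)\le2$
for each clique $K$, and that
$(3t-\deg_H(v))\,\xi(v)\ge1+\frac12\sqrt{\xi(v)}$ for each $v$.
Claim~\ref{claim:closes} thus gives
\begin{equation}\label{eq:lower}
\sum_{L\in\mathcal L}\xi(A(L))\ge|U|+\frac12\sum_{w\in U}\sqrt{\xi(w)} .
\end{equation}

For $u\in U$, let $\eta(u)$ be the total $\xi$-weight of the descendants of $u$.
We show that each $L\in\mathcal L$ satisfies
\begin{equation}\label{eq:label}
\xi(A(L))\le|L|+\frac12\left(\sum_{u\in L}\sqrt{\eta(u)}-\sqrt{\eta(L)}\right).
\end{equation}
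The bracket is non-negative. If $|L|=2$, then $Z_L$ is a triangle, so $A(L)$ is
a clique by Claim~\ref{claim:clique}, and~\eqref{eq:label} follows.

Suppose that $|L|\ge4$, and choose $u_0\in L$ minimising $\eta$. Applying
Claim~\ref{claim:clique} to the edges of a perfect matching of
$Z_L\setminus\{u_0\}$, and noting that $A(L,u_0)$ consists of descendants of
$u_0$, we get $\xi(A(L))\le|L|+\eta(u_0)$. Applying it to all edges of $Z_L$, we
get $\xi(A(L))\le|L|+1$. Together these give
$\xi(A(L))\le|L|+\sqrt{\eta(u_0)}$. The bracket in~\eqref{eq:label} is a
non-decreasing function of each $\eta(u)$, so it is at least
$(|L|-\sqrt{|L|})\sqrt{\eta(u_0)}\ge2\sqrt{\eta(u_0)}$. This
proves~\eqref{eq:label}.

Finally, $\eta(u)=\xi(u)+\sum_{L:p(L)=u}\eta(L)$, so the subadditivity of the
square root gives
\[
\sum_{u\in U}\sqrt{\eta(u)}\le\sum_{u\in U}\sqrt{\xi(u)}
+\sum_{L\in\mathcal L}\sqrt{\eta(L)} .
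\]
Summing~\eqref{eq:label} over $\mathcal L$ now yields
\[
\sum_{L\in\mathcal L}\xi(A(L))\le|U|-1+\frac12\sum_{u\in U}\sqrt{\xi(u)},
\]
which contradicts~\eqref{eq:lower}.
\end{proof}

\section{Weighted cliques in multigraphs}\label{sec:clique}

Our aim here is Theorem~\ref{thm:clique}. Fix a $\Delta$-regular multigraph $F$
and a clique $K$ of $L(F)^2$, and write $d(f)=\deg_{L(F)^2}(f)$. For an edge $f$
with ends $x$ and $y$, put
\[
V_f=N(x)\cup N(y),\qquad O_f=V_f\setminus\{x,y\},\qquad\beta_f=2\Delta-|V_f| .
\]
For $v\in O_f$, let $a_f(v)$ be the number of edges from $v$ to $V_f$, so that
$1\le a_f(v)\le\Delta$.

The edges with an end in $V_f$ are precisely $f$ and its neighbours in $L(F)^2$.
In particular, if $f\in K$, then every edge of $K$ has an end in $V_f$. The
number of edges with both ends in $V_f$ is
$\Delta+\frac12\sum_{v\in O_f}a_f(v)$. Subtracting this from $\Delta|V_f|$ gives
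$d(f)+1$, and hence
\begin{equation}\label{eq:degree}
2\Delta\beta_f+\sum_{v\in O_f}a_f(v)=4\Delta^2-2\Delta-2-2d(f).
\end{equation}
The next lemma says that, for a fixed vertex $v$, the quantities on the left
cannot be small for many edges $f$ of $K$.

\begin{lemma}\label{lem:order}
Let $v\in V(F)$ and $T=\{f\in K: v\in O_f\}$. Then
\[
\sum_{f\in T}\frac1{a_f(v)+\beta_f}\le2\Delta-2 .
\]
\end{lemma}

\begin{proof}
Each edge of $T$ avoids $v$ and has an end in $X=N(v)$. In each class of
parallel edges of $T$ (possibly a single edge), call one edge \emph{principal}
and the others \emph{surplus}. A vertex $z$ meets at most $\Delta-|N(z)|$
surplus edges.

We give each $f\in T$ a \emph{token} $\tau(f)$ and a set $S(f)$ of its ends. If
$f$ is principal, $\tau(f)$ is a chosen end of $f$ in $X$, and $S(f)$ consists
of the other end. If $f$ is surplus, $\tau(f)=f$, and $S(f)$ consists of both
ends. Let $R_f$ consist of the vertices of $X\cap V_f$ and all surplus edges
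incident with an end of $f$. Then $\tau(f)\in R_f$ and
$|R_f|\le a_f(v)+\beta_f$. For $f,f'\in T$ we have
\begin{equation}\label{eq:token}
\text{if some $z\in S(f)$ is an end of $f'$, then $\tau(f)\in R_{f'}$,}
\end{equation}
because $\tau(f)$ is either a neighbour of $z$ in $X$ or a surplus edge at $z$.

Put the vertices of $X$ and the surplus edges together in a uniformly random
linear order. \emph{Select} $f\in T$ if $\tau(f)$ is the first element of $R_f$.
This has probability $1/|R_f|$, so it suffices to show that at most $2\Delta-2$
edges are ever selected. Note that two selected edges $f,f'$ with
$\tau(f)\in R_{f'}$ and $\tau(f')\in R_f$ have the same token.

The sets $S(f)$ of selected edges are pairwise disjoint. Indeed, if $S(f)$ meets
$S(f')$, then $\tau(f)=\tau(f')$ by~\eqref{eq:token}. So $f$ and $f'$ are the
same surplus edge, or are principal edges with the same ends, and in both cases
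$f=f'$.

Let $\ell$ be a selected edge whose token is as late as possible. We show that
$S(f)$ meets $V_\ell$ for each selected $f$. Some end of $f$ lies in $V_\ell$,
so we may assume that $f$ is principal and $\tau(f)\in V_\ell$. Then
$\tau(f)\in R_\ell$, and the choice of $\ell$ forces $\tau(f)=\tau(\ell)$. Thus
$\tau(f)$ is an end of $\ell$, and the other end of $f$ lies in $V_\ell$ too.

The vertex $v\in V_\ell$ is in no set $S(f)$. If $\ell$ is surplus, then
$S(\ell)$ contains two vertices of $V_\ell$. If $\ell$ is principal, then the
vertex $x=\tau(\ell)\in V_\ell$ is in $S(f)$ for no selected $f$. Otherwise we
would have $x\in R_f$ and, by~\eqref{eq:token}, $\tau(f)\in R_\ell$, giving
$\tau(f)=x\in S(f)$, which is impossible. In both cases at most
$|V_\ell|-2\le2\Delta-2$ edges are selected.
\end{proof}

We also need an elementary inequality. Put $\lambda=7/80$.

\begin{lemma}\label{lem:quadratic}
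If $0\le a\le\Delta$, $0\le r\le\Delta-a$ and $0\le s\le a$, then
\[
\frac{8a}{5\Delta}\left(r+\frac s4\right)\le a+\lambda\left(r+\frac s2\right).
\]
\end{lemma}

\begin{proof}
Both sides are affine in $(r,s)$, so we check the corners of the rectangle. If
$r=0$, the left side is at most $2a/5$. Let $r=\Delta-a$ and $z=a/\Delta$. For
$s=0$ and for $s=a$, the inequality becomes, respectively,
\[
\tfrac85z^2-\tfrac{11}{16}z+\tfrac7{80}\ge0
\qquad\text{and}\qquad
\tfrac65z^2-\tfrac{103}{160}z+\tfrac7{80}\ge0 .
\]
Both discriminants are negative, as $(11/16)^2<0.56$ and $(103/160)^2<0.42$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:clique}]
We prove that any non-negative reals $h_e$, $e\in K$, satisfy
\begin{equation}\label{eq:form}
\sum_{e\in K}\sum_{f\in K}h_eh_f\le\sum_{f\in K}(\Gamma-2d(f))\,h_f^2 .
\end{equation}
With $h_e=1/(\Gamma-2d(e))$ this reads $(\sum_eh_e)^2\le\sum_eh_e$, which gives
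the theorem. We bound each product $h_eh_f$ by a combination of squares, and
collect the coefficient of each square. Recall from Theorem~\ref{thm:LQYS} that
$|K|\le\frac54\Delta^2$. For $f\in K$, let $n_f$ be the number of edges of $K$
that have no end in common with $f$.

\paragraph{Pairs with a common end.}
For these pairs, including those with $e=f$, we use
$h_eh_f\le(h_e^2+h_f^2)/2$. They contribute $|K|-n_f$ to the coefficient of
$h_f^2$. Note that $|K|-n_f\le2\Delta-1$.

\paragraph{Pairs with no common end.}
For such an ordered pair $(e,f)$, let $i\in\{1,2\}$ be the number of ends of $e$
in $O_f$. We share $h_eh_f$ equally among these ends. At each such end $v$, the
inequality of arithmetic and geometric means gives
\begin{equation}\label{eq:amgm}
\frac{h_eh_f}{i}\le\frac{5\Delta}{32}\cdot\frac{h_e^2}{a_f(v)+\beta_f}
+\frac8{5\Delta}\cdot\frac{(a_f(v)+\beta_f)\,h_f^2}{i^2}.
\end{equation}
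By Lemma~\ref{lem:order}, applied at both ends of $e$, the first terms
of~\eqref{eq:amgm} contribute at most
\[
2\cdot\frac{5\Delta}{32}\,(2\Delta-2)=\frac58\Delta(\Delta-1)
\]
to the coefficient of $h_e^2$.

For the second terms, fix $f$. For $v\in O_f$, consider the edges of $K$ at $v$
that have no end in common with $f$. Let $r_v$ and $s_v$ count those whose other
end is outside and inside $V_f$, respectively. Then $r_v\le\Delta-a_f(v)$,
$s_v\le a_f(v)$ and
\[
\sum_{v\in O_f}\left(r_v+\frac{s_v}2\right)=n_f\le\frac54\Delta^2 .
\]
By Lemma~\ref{lem:quadratic} and then~\eqref{eq:degree}, the contribution to the
coefficient of $h_f^2$ is
\begin{align*}
\frac8{5\Delta}\sum_{v\in O_f}(a_f(v)+\beta_f)\left(r_v+\frac{s_v}4\right)
&\le\sum_{v\in O_f}a_f(v)+\lambda n_f+2\Delta\beta_f\\
&=4\Delta^2-2\Delta-2-2d(f)+\lambda n_f .
\end{align*}

\paragraph{The total.}
We have
\[
(|K|-n_f)+\lambda n_f=(1-\lambda)(|K|-n_f)+\lambda|K|
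\le\frac{73}{40}\Delta+\frac7{64}\Delta^2 .
\]
So the coefficient of $h_f^2$ is altogether at most
\[
\left(\frac58+4+\frac7{64}\right)\Delta^2
-\left(\frac58+2-\frac{73}{40}\right)\Delta-2-2d(f)=\Gamma-2d(f),
\]
which proves~\eqref{eq:form}.
\end{proof}

\section{Proofs of Theorems~\ref{thm:multi} and~\ref{thm:main}}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:multi}]
We may assume that $\Delta\ge1$. We may also assume that $F$ is
$\Delta$-regular: take two copies of $F$ and join the two copies of each vertex
$v$ by $\Delta-\deg_F(v)$ edges. This does not decrease $\chi_s'$.

Let $k=\lceil1.58\,\Delta^2\rceil$ and suppose that $\chi_s'(F)>k$. Let $H_0$ be
a minimal induced subgraph of $L(F)^2$ with $\chi(H_0)>k$. Each $e\in V(H_0)$
has $d(e)\ge\deg_{H_0}(e)\ge k$. Put $g(e)=\Gamma-2d(e)$. Then
\[
g(e)\le\Gamma-2k\le4.74\,\Delta^2-3.16\,\Delta^2=1.58\,\Delta^2,
\]
and so $\sqrt{g(e)/2}\le0.9\,\Delta$.

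Let $t=\lfloor k/2\rfloor$. If $k$ is even, let $H=H_0$. If $k$ is odd, obtain
$H$ from $H_0$ by deleting a maximal stable set, which lowers every remaining
degree by at least one. In both cases $6t-2\deg_H(e)\ge3k-1-2d(e)$ for all
$e\in V(H)$. Hence
\[
6t-2\deg_H(e)-g(e)-\sqrt{g(e)/2}\ \ge\ 3k-1-\Gamma-0.9\,\Delta
\ \ge\ \frac9{1600}\Delta^2-\frac1{10}\Delta+1 .
\]
The last quadratic has negative discriminant, so it is positive. By
Theorem~\ref{thm:clique}, the clique hypothesis of Theorem~\ref{thm:colour}
holds as well. Thus $\chi(H)\le2t$, and so $\chi(H_0)\le k$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\omega=\omega(G)$. If $\omega\le1$, then $G$ has no edges. If $\omega=2$,
then $G$ has maximum degree at most two, so $\chi(G^2)\le5$. Both bounds hold in
these cases, so let $\omega\ge3$. Then
$\lceil1.58\,\omega^2\rceil>\omega^2+\omega$, and the first bound follows from
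Theorem~\ref{thm:multi} and Proposition~\ref{prop:reduce}.

The first bound implies the second when $\omega\ge8$, since then
$0.02\,\omega^2>1$. It also does so for $\omega=5,6,7$, where it equals
$40,57,78$, respectively. For $\omega=3,4$, apply Proposition~\ref{prop:reduce}
with the greedy bound $k=2\omega^2-2\omega+1$. This equals $13$ and $25$,
respectively, and in both cases $\omega^2+\omega<k\le\frac85\omega^2$.
\end{proof}

\end{document}
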